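\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\gp}[1]{\langle#1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
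\DeclareMathOperator{\Tr}{Tr}

\title{The characters of virtual trivial source modules over an arbitrary $p$-modular system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the image of the trivial source ring of a finite group in its character ring over every $p$-modular system. McHugh did this for algebraically closed residue fields. In particular, for odd $p$ every representation over $\Q_p$ comes from a virtual trivial source module over $\Z_p$. For $p=2$ we classify the subfunctors of the cokernel and give a formula for its dimension at every finite group. As an application we decide which modules over $\Z G$ or $\Z_pG$ have a finite resolution by direct summands of permutation modules.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group and let $(\K,\OO,k)$ be a $p$-modular system. Thus $\OO$ is a complete discrete valuation ring whose fraction field $\K$ has characteristic $0$ and whose residue field $k$ has characteristic $p$. The direct summands of finitely generated permutation $\OO G$-modules are the \textit{trivial source modules}. Their split Grothendieck ring is denoted $T_\OO(G)$. Taking characters gives a homomorphism
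\[
\kappa_G:T_\OO(G)\to R_\K(G)
\]
to the ring of virtual characters of $\K G$-modules.

McHugh \cite{McHugh} studied $\kappa$ when $k$ is algebraically closed, as a first obstruction to lifting isotypies to $p$-permutation equivalences. Let $K$ be the field generated over $\Q$ by all roots of unity of order prime to $p$. He proved that $R_K(G)/\im(\kappa_G)$ is zero if $p$ is odd. For $p=2$ he proved that it is an $\F_2$-vector space detected on $2$-elementary subgroups, and that as a fibered biset functor it is uniserial and generated at $Q_8$.

Two questions remain. First, the hypothesis on $k$ excludes $\Z_p$ and its finite extensions, which are the rings that matter for descent of block equivalences \cite{KL} and for integral representations. Taking Galois invariants does not settle this case. For instance, the faithful irreducible character of $C_3\rtimes C_4$ is rational valued, but it is not in $\im(\kappa)$ for $\OO=\Z_3$, because its Schur index over $\Q_3$ is $2$. Second, even for algebraically closed $k$, the size of the cokernel at a general group is not determined in \cite{McHugh}. In this paper we answer both questions.

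We make no assumption on $k$. Let $\mu$ be the group of roots of unity in $\OO$ of order prime to $p$. Fix a closed subfield $F$ of $\K$ that contains $\mu$ and has $p$ as a uniformizer. The closure of $\Q(\mu)$ is always such a field, and if $\OO$ is unramified one may take $F=\K$. An irreducible character is \textit{symplectic} if its Frobenius--Schur indicator is $-1$. We say that a virtual character $\chi$ of $G$ satisfies the \textit{parity condition} if
\[
\big\langle\Res^G_{\gp{s}\times P}(\chi),\lambda\times\psi\big\rangle\ \text{ is even}
\]
whenever $s\in G$ has odd order, $P$ is a $2$-subgroup of $C_G(s)$, $\lambda\in\Irr(\gp{s})$, and $\psi\in\Irr(P)$ is symplectic. The condition is empty if $G$ has no subquotient isomorphic to $Q_8$.

\begin{theorem}\label{thm:image}
If $p$ is odd then $\im(\kappa_G)=R_F(G)$. If $p=2$ then $\im(\kappa_G)$ consists of the elements of $R_F(G)$ that satisfy the parity condition. In particular it contains $2R_F(G)$.
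\end{theorem}

For algebraically closed $k$ one has $R_F(G)=R_K(G)$, and Theorem \ref{thm:image} amounts to Theorem 1.1, Lemma 5.7 and Corollary 5.9 of \cite{McHugh}. Our proof does not use that case.

Now let $p=2$ and set $D(G)=R_F(G)/\im(\kappa_G)$. Trivial source bimodules act on these groups by tensor product, so one can speak of subfunctors of $D$. Write $\zeta_n$ for a primitive $n$th root of unity and $\eta_n=\zeta_{2^n}+\zeta_{2^n}^{-1}$. Let $\cE$ be the set of extensions of $F$ that have $2$-power degree and lie in $F(\zeta_m,\eta_n)$ for some odd $m$ and some $n$. It is ordered by inclusion.

\begin{theorem}\label{thm:subfunctors}
Let $p=2$. The lattice of subfunctors of $D$ is isomorphic to the lattice of upward closed subsets of $\cE$. The functor $D$ is nonzero, and is generated by a rational representation of degree $4$ of a group of order $48$. It is uniserial if and only if $k$ contains $\F_{2^{2^j}}$ for every $j$.
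\end{theorem}

When $k$ is algebraically closed, $\cE$ is the chain of fields $F(\eta_n)$, $n\geq2$. This accounts for the chain of subfunctors in \cite[Theorem 5.8]{McHugh}.

The next theorem is, to our knowledge, new for every $\OO$. For $s\in G$ of odd order let $[s]$ be the set of powers $s^r$ such that $\zeta_{|s|}^r$ is conjugate to $\zeta_{|s|}$ over $F$. Let $N_s$ be the stabilizer of $[s]$ in $G$. Let $c_n(G)$ be the number of $G$-conjugacy classes of triples
\[
\big([s],\ Q_0<Q_1<\dots<Q_n,\ [\psi]\big)
\]
with the following properties:
\begin{itemize}
\item[(i)] $s$ has odd order and the $Q_i$ are $2$-subgroups of $N_s$;
\item[(ii)] $[\psi]$ is the Galois conjugacy class over $\Q$ of a symplectic character $\psi\in\Irr(C_{Q_0}(s))$;
\item[(iii)] for faithful $\lambda\in\Irr(\gp{s})$, the irreducible character of $\gp{s}Q_0$ induced from $\lambda\times\psi$ has Schur index $1$ over $F$.
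\end{itemize}
If $k$ is algebraically closed then $[s]=\{s\}$ and $N_s=C_G(s)$, and (iii) is automatic by a result of Brauer (see \cite[Lemma 2.4]{McHugh}).

\begin{theorem}\label{thm:dimension}
Let $p=2$. For every finite group $G$,
\[
\dim_{\F_2}R_F(G)/\im(\kappa_G)=\sum_{n\geq0}(-1)^nc_n(G).
\]
\end{theorem}

Allowing finite residue fields has an integral application. Balmer and Gallauer \cite{BG} proved that over a field every finitely generated module for $G$ has a finite resolution by summands of permutation modules. Over a regular ring they obtain such resolutions up to direct summands, recovering a result of Rouquier. See \cite{GP} for an extension of that statement to infinite groups. Combining their work with Theorem \ref{thm:image} tells us exactly when the module itself can be resolved.

\begin{theorem}\label{thm:resolutions}
Let $M$ be a finitely generated $\oo G$-module. If $\oo=\Z_p$ with $p$ odd, then $M$ has a finite resolution by direct summands of finitely generated permutation modules. If $\oo=\Z$ or $\Z_2$, then $M$ has such a resolution if and only if its character satisfies the parity condition. In particular $M\oplus M$ always has one.
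\end{theorem}

Theorem \ref{thm:dedekind} treats all Dedekind domains of characteristic $0$. Summands are needed here: Bartel and Dokchitser \cite{BD} show that the quotient of $R_\Q(G)$ by the span of the permutation characters can have arbitrarily large exponent.

The main tool is a semilinear version of the Ritter--Segal theorem \cite{Ritter,Segal}, proved in Section \ref{sec:semilinear}. Its proof follows Roquette's method \cite{Roquette}. The analogous reduction for quasi-elementary groups is due to Hambleton, Taylor and Williams \cite{HTW}. Theorems \ref{thm:image}--\ref{thm:resolutions} are proved in Sections \ref{sec:image}--\ref{sec:resolutions}, in that order.

\section{Characters and Trivial Source Modules}

All modules are finitely generated. Characters take values in a fixed algebraic closure of $\K$, and $\Irr(G)$ is the set of absolutely irreducible ones. The character of a module $U$ is $\chi_U$, and the dual of a character $\chi$ is $\chi^\circ$. If $U$ is a simple $FG$-module and $\chi\in\Irr(G)$ is a constituent of $\chi_U$, then $\chi_U$ is $m_F(\chi)$ times the sum of the Galois conjugates of $\chi$ over $F$. The Schur index $m_F(\chi)$ divides $\chi(1)$; see \cite[Chapters 9 and 10]{Isaacs}. We write $\overline{R}_\Q(G)$ for the ring of rational valued virtual characters.

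\begin{lemma}\label{lem:roquette}
(Roquette \cite{Roquette}; see also \cite[Chapter 9]{Bouc}.) Let $P$ be a $p$-group. An element of $\overline{R}_\Q(P)$ lies in $R_\Q(P)$ if and only if every symplectic character occurs in it with even multiplicity. Symplectic characters exist only if $P$ has a subquotient $Q_8$. The faithful irreducible characters of a generalized quaternion group are symplectic.
\end{lemma}

Let $L=F(\zeta_m)$ with $m$ prime to $p$. Then $L$ has valuation ring $\OO_L=\OO_F[\zeta_m]$ and uniformizer $p$, and $\Gal(L/F)$ acts faithfully on the residue field $k_L$. By Eisenstein's criterion, $L(\zeta_{p^n})/L$ is totally ramified of degree $p^{n-1}(p-1)$, with valuation ring $\OO_L[\zeta_{p^n}]$ and uniformizer $1-\zeta_{p^n}$. Hence $L\cap\Q(\zeta_{p^n})=\Q$, so every $L$-valued character of a $p$-group is rational valued.

\begin{lemma}\label{lem:descent}
Every trivial source $\OO G$-module is obtained by extension of scalars from a trivial source $\OO_FG$-module.
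\end{lemma}

\begin{proof}
It is enough to treat the smallest choice of $F$, the closure of $\Q(\mu)$. Its residue field $k_0$ is the algebraic closure of $\F_p$ in $k$. Let $M$ be an indecomposable trivial source $\OO_FG$-module with endomorphism ring $\Lambda$. The division ring $\Lambda/J(\Lambda)$ is a union of finite subrings, so it is a finite separable field extension $k_1$ of $k_0$. As $k_0$ is algebraically closed in $k$, the ring $k\otimes_{k_0}k_1$ is a field. It is the quotient of $\End_{\OO G}(\OO\otimes M)=\OO\otimes\Lambda$ by an ideal that is nilpotent modulo $J(\OO)$. Thus $\OO\otimes M$ is indecomposable. Now apply the Krull--Schmidt theorem to permutation modules.
\end{proof}

So $\im(\kappa_G)$ does not change if $\OO$ is replaced by $\OO_F$. \textit{Until the end of Section \ref{sec:dimension} we assume that $\OO=\OO_F$.}

Transitive permutation modules of a $p$-group over $\OO_L$ are indecomposable. Hence its trivial source modules are permutation modules.

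\begin{lemma}\label{lem:necessary}
If $p=2$ then every element of $\im(\kappa_G)$ satisfies the parity condition.
\end{lemma}

\begin{proof}
Let $M$ be a trivial source module, let $s,P,\lambda,\psi$ be as in the condition, and let $L=F(\zeta_{|s|})$. The $\lambda$-eigenspace of $\gp{s}$ in $\OO_L\otimes M$ is a direct summand as an $\OO_LP$-module, so it is a permutation module. By Lemma \ref{lem:roquette} its character contains $\psi$ with even multiplicity.
\end{proof}

A group is $q$-\textit{quasi-elementary} if it is a semidirect product $C\rtimes Q$, where $Q$ is a $q$-group and $C$ is cyclic of order prime to $q$. By Solomon's induction theorem \cite[Theorem 8.10]{Isaacs} there are integers $a_H$, indexed by the quasi-elementary subgroups of $G$, such that every virtual character $\chi$ of $G$ satisfies
\begin{equation}\label{eqn:solomon}
\chi=\sum_Ha_H\Ind_H^G\Res_H^G(\chi).
\end{equation}

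\section{Semilinear Representations of $p$-Groups}\label{sec:semilinear}

In this section $L=F(\zeta_m)$ with $m$ prime to $p$, and $P$ is a $p$-group acting on $L$ by $F$-automorphisms. The kernel of the action is denoted $P^0$. A module $V$ over the skew group ring $L\rtimes P$ is an $L$-vector space with a semilinear action of $P$. Let $\theta_V\in\overline{R}_\Q(P^0)$ be the character of $V$ as an $LP^0$-module, and let $R(L,P)$ be the group generated by all the $\theta_V$.

\begin{lemma}\label{lem:simples}
If $V$ is simple then $\theta_V$ is a multiple of the sum of one orbit of $P\times\Gal(\overline{\Q}/\Q)$ on $\Irr(P^0)$. This gives a bijection between the isomorphism classes of simple modules and the orbits. In particular $V\mapsto\theta_V$ identifies the Grothendieck group of $L\rtimes P$ with $R(L,P)$.
\end{lemma}

\begin{proof}
The character $\theta_V$ is invariant under $P\times\Gal(\overline{\Q}/\Q)$. Each orbit defines an idempotent of $\Q P^0$ that is central in $L\rtimes P$. This proves the first assertion. Every orbit occurs in the regular module. Finally, $P/P^0$ acts semilinearly on $\Hom_{LP^0}(V,V')$ with fixed points $\Hom_{L\rtimes P}(V,V')$. By Galois descent the fixed points span. So simple modules with the same orbit are isomorphic.
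\end{proof}

For a finite $P$-set $\Omega$, regard $\OO_L[\Omega]$ as an $\OO_L\rtimes P$-module with $P$ acting on both the coefficients and the basis. Let $I(L,P)$ be the subgroup of $R(L,P)$ generated by the $\theta_{L\otimes X}$, where $X$ is a direct summand of some $\OO_L[\Omega]$. These subgroups are preserved by restriction and induction of modules, and by inflation from $P/N$ when $N\leq P^0$.

\begin{lemma}\label{lem:stable}
If $Q\leq P^0$ and $P=P^0N_P(Q)$ then $\Ind_Q^{P^0}(1)\in I(L,P)$.
\end{lemma}

\begin{proof}
Set $W=N_P(Q)/Q$ and $d=|W:W^0|$. The kernel of the surjection
\[
\OO_L\rtimes W\to k_L\rtimes(W/W^0)\cong M_d(k_L^W)
\]
is nilpotent modulo $p$. By lifting idempotents, the regular module $\OO_L[W]$ is a direct sum of $d$ copies of one module $X$. Then $\theta_{L\otimes X}$ is the regular character of $W^0$. Inflate $X$ to $N_P(Q)$ and induce to $P$. As $P=P^0N_P(Q)$, Mackey's formula shows that the resulting character of $P^0$ is $\Ind_Q^{P^0}(1)$.
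\end{proof}

The next lemma is a standard variant of Roquette's.

\begin{lemma}\label{lem:rankone}
Suppose that every abelian subgroup of $P^0$ that is normal in $P$ is cyclic. Then $P^0$ is cyclic, or $p=2$ and $P^0$ is generalized quaternion, semidihedral, or dihedral of order at least $8$.
\end{lemma}

\begin{proof}
Let $A=\gp{a}$, of order $p^n$, be maximal among these abelian subgroups. Then $C_{P^0}(A)=A$, so $P^0/A$ embeds in $\Aut(A)$. Since $\Aut(A)$ is abelian, $[P,P^0]\leq A$. Hence every subgroup between $A$ and $P^0$ is normal in $P$.

Suppose that $b\in P^0$ acts by $a\mapsto a^{1+p^{n-1}}$, where $n\geq2$, and $n\geq3$ if $p=2$. Then $\gp{a,b}$ is the modular group of order $p^{n+1}$. Its elements of order dividing $p$ form a characteristic subgroup $C_p\times C_p$, contrary to the hypothesis. So no such $b$ exists. By the structure of $\Aut(A)$, either $P^0=A$, or $p=2$ and $P^0/A$ has order $2$ and acts by $a\mapsto a^{-1}$ or $a\mapsto a^{-1+2^{n-1}}$. These are the groups listed.
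\end{proof}

One case has no counterpart when $P=P^0$. It is a computation of a dyadic Schur index of the kind studied in \cite{RS}, and we give a direct argument.

\begin{lemma}\label{lem:dihedral}
Let $p=2$ and let $P^0=\gp{a,t}$ be dihedral, where $a$ has order $2^n\geq4$ and $t$ is an involution inverting $a$. Suppose that $\theta_V$ is the sum of the faithful irreducible characters of $P^0$ for some $L\rtimes P$-module $V$. Then $t$ and $at$ are not conjugate in $P$.
\end{lemma}

\begin{proof}
The restriction of $\theta_V$ to $\gp{a}$ is the sum of the faithful linear characters. So $V$ has dimension one over the field
\[
L'=L\gp{a}/(a^{2^{n-1}}+1)=L(\zeta),
\]
where $\zeta$ is the image of $a$. The group $P$ normalizes $\gp{a}$. It therefore acts on $L'$ by $F$-automorphisms, and its action on $V$ is semilinear over $L'$.

Let $\nu$ be the normalized valuation of $L'$. Choose a basis vector $v_0$ and define $w(xv_0)=\nu(x)$ for $x\neq0$. For $g\in P$ the integer $w(gv)-w(v)$ does not depend on $v$. This defines a homomorphism $P\to\Z$, which must be zero. Hence $P$ preserves $w$.

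The element $t$ fixes $L$ and inverts $\zeta$, so $L'$ is a totally ramified quadratic extension of the fixed field $L'^{\,t}$. By Galois descent $V^t$ has dimension one over $L'^{\,t}$. Thus $w$ has constant parity on $V^t\smallsetminus\{0\}$. For $0\neq v\in V^t$ we have
\[
at\big((1+\zeta)v\big)=\zeta(1+\zeta^{-1})v=(1+\zeta)v,\qquad w\big((1+\zeta)v\big)=w(v)+1.
\]
So $V^{at}$ contains a vector of the other parity, and no element of $P$ maps $V^t$ onto $V^{at}$.
\end{proof}

\begin{theorem}\label{thm:semilinear}
We have $I(L,P)=R(L,P)\cap R_\Q(P^0)$.
\end{theorem}

\begin{proof}
A summand of $\OO_L[\Omega]$ restricts to a permutation $\OO_LP^0$-module, which gives one inclusion. By Lemmas \ref{lem:roquette} and \ref{lem:simples}, the right side is generated by those multiples $r\theta_V$, with $V$ simple and $r\geq1$, that lie in $R_\Q(P^0)$. We show by induction on $|P|$ that such a multiple lies in $I(L,P)$. The kernel of $\theta_V$ is normal in $P$. After dividing by it we may assume that $P^0$ acts faithfully on $V$.

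Suppose that a noncyclic abelian subgroup $B\leq P^0$ is normal in $P$. Choose a primitive idempotent $e$ of $\Q B$ with $eV\neq0$, and let $P'$ be its stabilizer in $P$. As $\Q Be$ is a field, $B$ does not act faithfully on $eV$. So $eV\neq V$ and $P'\neq P$. By Clifford theory $eV$ is a simple $L\rtimes P'$-module that induces to $V$. If $Y$ is a $\Q P^0$-module with character $r\theta_V$, then $eY$ is a $\Q[P'\cap P^0]$-module with character $r\theta_{eV}$. By induction $r\theta_{eV}\in I(L,P')$, and hence $r\theta_V\in I(L,P)$.

We may therefore assume that $P^0$ is as in Lemma \ref{lem:rankone}. If $P^0=1$ we are done by Lemma \ref{lem:stable}. Otherwise $P^0$ has a unique minimal normal subgroup $Z$. The faithful irreducible characters of $P^0$ form a single Galois class, since they are induced from the faithful linear characters of a cyclic subgroup of index at most $2$. Let $\gamma$ be their sum. As $V$ is simple and faithful for $P^0$, we have $V^Z=0$. Thus $\theta_V=c\gamma$ for some $c\geq1$. For $Q\leq P^0$,
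\begin{equation}\label{eqn:difference}
\Ind_Q^{P^0}(1)-\Ind_{QZ}^{P^0}(1)=\sum_{\psi\text{ faithful}}\gp{\Res_Q^{P^0}(\psi),1}\,\psi .
\end{equation}
By Lemma \ref{lem:stable} this lies in $I(L,P)$ whenever $P=P^0N_P(Q)$.

Take $Q=1$. If $P^0$ is cyclic we get $\gamma\in I(L,P)$ and are done. In the other cases we get $2\gamma\in I(L,P)$, so $c$ divides $2$ by Lemma \ref{lem:simples}. We are done if $rc$ is even. Assume then that $r$ is odd and $c=1$. By Lemma \ref{lem:roquette}, $P^0$ is not generalized quaternion, so it has a noncentral involution $t$. The class of $t$ in $P^0$ is stable under $P$. Indeed, a semidihedral group has only one class of noncentral involutions, and the two classes in a dihedral group are not fused, by Lemma \ref{lem:dihedral}. So we may take $Q=\gp{t}$ in (\ref{eqn:difference}). The faithful $\psi$ have degree $2$ and vanish at $t$, and we obtain $\gamma\in I(L,P)$.
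\end{proof}

\section{The Image of $\kappa$}\label{sec:image}

By (\ref{eqn:solomon}) we must understand quasi-elementary groups. The first lemma covers those for primes other than $p$.

\begin{lemma}\label{lem:cyclic}
If $H$ has a cyclic normal Sylow $p$-subgroup $A$, then $\im(\kappa_H)=R_F(H)$.
\end{lemma}

\begin{proof}
Let $M$ be a full $\OO H$-lattice in a simple $FH$-module $U$. Passing to a quotient of $H$, we may assume that $A$ acts faithfully. If $A=1$ then $M$ is projective. Otherwise let $Z\leq A$ have order $p$, and let $z$ be the sum of its elements. Then $U^Z=0$, so $zM=0$. Thus $M$ is free over the discrete valuation ring $\OO A/(z)\cong\OO[\zeta_{|A|}]$.

Now $M$ is a summand of $\Ind_A^H\Res_A^H(M)$, which is free over $\OO H/(z)$. Since $M$ is indecomposable and idempotents lift, $M\cong X/zX$, where $X=\OO He$ for an idempotent $e$. The module $zX$ is a summand of $z\OO H\cong\OO[H/Z]$. Hence $\chi_U=\chi_X-\chi_{zX}\in\im(\kappa_H)$.
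\end{proof}

Next let $H=C\rtimes P$, where $P$ is a $p$-group and $C$ is abelian of order prime to $p$. For $\lambda\in\Irr(C)$ let $P_\lambda$ be its stabilizer in $P$. For $\psi\in\Irr(P_\lambda)$ let $\chi_{\lambda,\psi}$ be the character of $H$ induced from the character $cu\mapsto\lambda(c)\psi(u)$ of $CP_\lambda$. These are the irreducible characters of $H$, and the pair $(\lambda,\psi)$ is unique up to conjugacy \cite[Section 8.2]{Serre}. The multiplicity of $\chi_{\lambda,\psi}$ in a representation is the multiplicity of $\psi$ in the $\lambda$-eigenspace of $C$.

\begin{definition}
A simple $FH$-module is \textit{exceptional} if its character has a constituent $\chi_{\lambda,\psi}$ with $\psi$ symplectic and $m_F(\chi_{\lambda,\psi})=1$.
\end{definition}

All constituents then have this form, as they are Galois conjugate. There are no exceptional modules for odd $p$.

\begin{proposition}\label{prop:quasi}
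Let $H=C\rtimes P$ be as above.
\begin{itemize}
\item[(a)] If $U$ is a simple $FH$-module then $2\chi_U\in\im(\kappa_H)$. If $U$ is not exceptional then $\chi_U\in\im(\kappa_H)$.
\item[(b)] If $C$ is cyclic, then no nonempty sum of characters of pairwise nonisomorphic exceptional modules satisfies the parity condition.
\end{itemize}
In particular, if $p=2$ and $C$ is cyclic, the exceptional modules give an $\F_2$-basis of $D(H)$.
\end{proposition}

\begin{proof}
(a) Let $\lambda$ be a constituent of $\Res_C^H(\chi_U)$, let $e$ be the corresponding primitive idempotent of $FC$, and let $P'$ be the stabilizer of $e$ in $P$. Then $e\in\OO C$, and $\lambda$ identifies $FCe$ with $L=F(\lambda)$ and $\OO Ce$ with $\OO_L$. The group $P'$ acts on $L$ with kernel $P_\lambda$, and $F[CP']e=L\rtimes P'$. The module $U$ is induced from the simple $L\rtimes P'$-module $V=eU$.

For a finite $P'$-set $\Omega$, the module $\OO_L[\Omega]\cong e\Ind_{P'}^{CP'}(\OO[\Omega])$ is a trivial source $\OO[CP']$-module. By Lemma \ref{lem:simples} and Theorem \ref{thm:semilinear}, it follows that $r\chi_U\in\im(\kappa_H)$ whenever $r\theta_V\in R_\Q(P_\lambda)$. By Lemma \ref{lem:roquette} this holds for $r=2$. It holds for $r=1$ unless a symplectic $\psi$ has odd multiplicity in $\theta_V$. Now $\theta_V$ is the character of $P_\lambda$ on the $\lambda$-eigenspace. So the multiplicity of a constituent $\psi$ is $\gp{\chi_U,\chi_{\lambda,\psi}}=m_F(\chi_{\lambda,\psi})$. For $p=2$ this is a power of $2$, so it is odd only if it is $1$.

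(b) Let $\chi$ be such a sum. Choose a constituent $\chi_{\lambda,\psi}$ for which the set $\varpi$ of primes dividing the order of $\lambda$ is maximal. Write $C=\gp{s}\times C'$, where $\gp{s}$ is the Hall $\varpi$-subgroup. For an odd prime $q$, an automorphism of $2$-power order of a cyclic $q$-group is trivial if it fixes a nontrivial character. Hence $P_\lambda=C_P(s)$. A constituent of $\Res_C^H(\chi)$ that agrees with $\lambda$ on $\gp{s}$ is trivial on $C'$, by the maximality of $\varpi$, and so equals $\lambda$. Therefore
\[
\big\langle\Res^H_{\gp{s}\times P_\lambda}(\chi),\lambda|_{\gp{s}}\times\psi\big\rangle=\gp{\chi,\chi_{\lambda,\psi}}=1.
\]
The final assertion follows from (a), (b) and Lemma \ref{lem:necessary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}]
Lemmas \ref{lem:descent} and \ref{lem:necessary} give one inclusion. Conversely let $\chi\in R_F(G)$, and if $p=2$ assume the parity condition. The condition passes to subgroups, and $\im(\kappa)$ is closed under induction. By (\ref{eqn:solomon}) we may assume that $G$ is $q$-quasi-elementary. If $q\neq p$, apply Lemma \ref{lem:cyclic}.

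If $q=p$, then by Proposition \ref{prop:quasi}(a), $\chi$ is congruent modulo $\im(\kappa_G)$ to a sum of characters of distinct exceptional modules. For odd $p$ this sum is empty. For $p=2$ it satisfies the parity condition by Lemma \ref{lem:necessary}, so it is empty by Proposition \ref{prop:quasi}(b).
\end{proof}

\begin{example}\label{ex:48}
Let $\HH$ be the rational quaternion algebra with $i^2=j^2=-1$. Let $Q_8$ act on $\HH$ by left multiplication, and let $C_3$ act by right multiplication by $\omega=(-1+i+j+ij)/2$. Conjugation by $i-j$ is an involution $t$ with $t(i)=-j$ and $t(j)=-i$. It normalizes $Q_8$ and inverts $\omega$. We obtain a rational representation of degree $4$ of
\[
H_{48}=(C_3\times Q_8)\rtimes\gp{t}.
\]
Its character is $\chi_{\lambda,\psi}$, where $\lambda\in\Irr(C_3)$ and $\psi\in\Irr(Q_8)$ are faithful. So for $p=2$ the module $F\otimes\HH$ is exceptional, and $D(H_{48})\neq0$ for every $\OO$.
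\end{example}

\section{The Subfunctors of $R_F/\im(\kappa)$}\label{sec:subfunctors}

In this section and the next, $p=2$. We regard $(\OO G',\OO G)$-bimodules as $\OO[G'\times G]$-modules. A tensor product over $\OO G$ of permutation bimodules is again one. So the same holds for trivial source bimodules, and each of them induces a map $D(G)\to D(G')$.

A \textit{subfunctor} of $D$ is a family of subgroups $D'(G)\leq D(G)$ that is stable under all these maps. Equivalently, it is stable under tensoring with all virtual bimodules whose characters lie in $\im(\kappa)$. If $k$ is algebraically closed, Dress \cite[Theorem 1]{Dress} showed that $\im(\kappa)$ is spanned by the characters induced from linear characters of odd order. In that case our subfunctors are the fibered biset subfunctors considered in \cite{McHugh}.

Let $U$ be an exceptional module of a $2$-quasi-elementary group, with constituent $\chi=\chi_{\lambda,\psi}$. Define the \textit{type} $E(U)$ to be the largest subextension of $2$-power degree of the abelian extension $F(\chi)/F$. As $\psi$ is real valued and $F(\chi)\subseteq F(\lambda,\psi)$, we have $E(U)\in\cE$.

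\begin{lemma}\label{lem:types}
Every $E\in\cE$ is the type of an exceptional module.
\end{lemma}

\begin{proof}
For $E=F$ use Example \ref{ex:48}. Let $E\neq F$. Then $E/F$ has even degree and lies in a cyclotomic extension, so $E$ contains an extension of $\Q_2$ of even degree. Hence $E$ splits $\HH$.

Choose $L=F(\zeta_m)$ with $m$ odd, and then the least $n\geq2$, such that $E\subseteq L(\eta_n)$. The fields between $L$ and $L(\eta_n)$ are the $L(\eta_r)$ with $2\leq r\leq n$, so $EL=L(\eta_n)$. Thus the Sylow $2$-subgroup $\Delta$ of $\Gal(L(\eta_n)/E)$ acts faithfully on $L$. Its fixed field $\widetilde E$ has odd degree over $E$, and
\[
\Lambda=\HH\otimes_\Q\big(L(\eta_n)\rtimes\Delta\big)\cong\HH\otimes_\Q M_{|\Delta|}(\widetilde E)\cong M_{2|\Delta|}(\widetilde E).
\]
Let $Q\leq\Lambda^\times$ be generated by $j$ and the roots of unity of the subfield $\Q(i)\otimes\Q(\eta_n)\cong\Q(\zeta_{2^n})$. This group is generalized quaternion, is normalized by $\Delta$, and spans $\HH\otimes\Q(\eta_n)$ over $\Q$. So the $2$-quasi-elementary group $H=(\gp{\zeta_m}\times Q)\rtimes\Delta$ spans $\Lambda$ over $F$.

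The simple $\Lambda$-module is therefore a simple $FH$-module whose constituents $\chi_{\lambda,\psi}$ have character field $\widetilde E$ and Schur index $1$. Here $\lambda$ is faithful, so its stabilizer in $Q\Delta$ is $Q$. The central involution of $Q$ acts as $-1$, so $\psi$ is symplectic. The module is exceptional of type $E$.
\end{proof}

\begin{lemma}\label{lem:bimodules}
Let $U$ and $U'$ be exceptional modules of $2$-quasi-elementary groups $H$ and $H'$, with constituents $\chi$ and $\chi'$. Set $d=[F(\chi,\chi'):F(\chi')]$.
\begin{itemize}
\item[(a)] The integer $d$ is odd if and only if $E(U)\subseteq E(U')$.
\item[(b)] For every $(FH',FH)$-bimodule $B$, the multiplicity of $U'$ in $B\otimes_{FH}U$ is divisible by $d$.
\item[(c)] There is a bimodule $B$ with $\chi_B\in\im(\kappa_{H'\times H})$ such that $B\otimes_{FH}U$ is a sum of $d$ copies of $U'$, and $B\otimes_{FH}U''=0$ for all simple $U''\not\cong U$.
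\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $d=[F(\chi):F(\chi)\cap F(\chi')]$. Since $\chi$ and $\chi'$ have Schur index $1$, the multiplicity in (b) is
\begin{equation}\label{eqn:multiplicity}
\sum_{\sigma\in\Gal(F(\chi)/F)}\gp{\chi_B,\chi'\times{}^\sigma\chi^\circ}.
\end{equation}
The group $\Gal(F(\chi,\chi')/F(\chi'))$ embeds in $\Gal(F(\chi)/F)$ and fixes $\chi_B$ and $\chi'$. So the terms are constant on its cosets, which proves (b).

For (c), let $B$ be the simple $F[H'\times H]$-module with constituent $\chi'\times\chi^\circ$. This character is realizable over its character field $F(\chi,\chi')$. So $\chi_B$ is the sum of its Galois conjugates, each taken once. The assertions about tensor products follow, the sum (\ref{eqn:multiplicity}) being $d$. Write $\chi=\chi_{\lambda,\psi}$ and $\chi'=\chi_{\lambda',\psi'}$. The group $H'\times H$ has an abelian normal $2$-complement, and
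\[
\chi'\times\chi^\circ=\chi_{\lambda'\times\lambda^\circ,\ \psi'\times\psi}.
\]
The indicator of $\psi'\times\psi$ is $(-1)^2=1$. Thus $B$ is not exceptional, and Proposition \ref{prop:quasi}(a) gives $\chi_B\in\im(\kappa_{H'\times H})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subfunctors}]
Let $D'$ be a subfunctor. It is stable under induction and restriction. By (\ref{eqn:solomon}) and Lemma \ref{lem:cyclic}, it is generated by its values at $2$-quasi-elementary groups $H$. By Proposition \ref{prop:quasi}, the exceptional modules form a basis of $D(H)$ and the other simple modules vanish there. Lemma \ref{lem:bimodules}(c), with $U'=U$ and $\chi'=\chi$, shows that $D'(H)$ is stable under the projection onto each basis vector. So $D'(H)$ is spanned by exceptional modules.

Let $\Sigma(D')\subseteq\cE$ be the set of types of the exceptional modules that lie in $D'$. By Lemma \ref{lem:bimodules}(a) and (c), if $U$ lies in $D'$ and $E(U)\subseteq E(U')$, then $U'$ lies in $D'$. With Lemma \ref{lem:types} this shows that $\Sigma(D')$ is upward closed. It also shows that $D'(H)$ is spanned by all the exceptional modules with type in $\Sigma(D')$. Hence $D'\subseteq D''$ if and only if $\Sigma(D')\subseteq\Sigma(D'')$.

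Conversely, let $\Sigma\subseteq\cE$ be upward closed, and let $D'$ be generated by the exceptional modules $U$ with type in $\Sigma$. Then $D'(H')$ is spanned by classes of modules $B\otimes_{FH}U$. If $E(U')\notin\Sigma$, then $U'$ has even multiplicity in each of them, by Lemma \ref{lem:bimodules}(a) and (b). Together with Lemma \ref{lem:types} this gives $\Sigma(D')=\Sigma$, and the two lattices are isomorphic.

The module of Example \ref{ex:48} has type $F$, the least element of $\cE$, so it generates $D$. Finally, $D$ is uniserial if and only if $\cE$ is totally ordered. The union of the fields in $\cE$ has Galois group $\Gamma\times\Z_2$ over $F$, where $\Gamma$ is the pro-$2$ part of $\Gal(\overline{\F}_2/k\cap\overline{\F}_2)$. The group $\Gamma$ is trivial if $k$ contains every $\F_{2^{2^j}}$, and is isomorphic to $\Z_2$ otherwise. The open subgroups of $\Gamma\times\Z_2$ form a chain in the first case and not in the second.
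\end{proof}

\section{The Dimension of $R_F(G)/\im(\kappa_G)$}\label{sec:dimension}

\subsection{Chains of $2$-Subgroups}

Let $N$ be a finite group. Let $M$ be a Mackey functor over $\Z_{(2)}$ defined on the $2$-subgroups of $N$, with conjugation by all elements of $N$. Write $\lim M$ for the group of families $x_Q\in M(Q)$ that are compatible with restriction and conjugation. Let $C^n(M)$ be the group of $N$-equivariant functions $c$ that assign to each chain $Q_0\leq\dots\leq Q_n$ of $2$-subgroups an element of $M(Q_0)$, and that vanish on chains with a repeated term. Set
\begin{multline*}
(\partial c)(Q_0,\dots,Q_{n+1})=\Res^{Q_1}_{Q_0}c(Q_1,\dots,Q_{n+1})\\
+\sum_{i=1}^{n+1}(-1)^ic(Q_0,\dots,\widehat{Q_i},\dots,Q_{n+1}).
\end{multline*}
This defines a bounded complex with $H^0=\lim M$. The following lemma is known from work of Jackowski and McClure \cite{JM} and Grodal \cite{Grodal}. We include a proof.

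\begin{lemma}\label{lem:acyclic}
The complex $C^*(M)$ has no cohomology in positive degrees, and $M\mapsto\lim M$ is exact on Mackey functors.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup of $N$ and let $\Omega=N/P$. Set
\[
M'(Q)=\Big(\bigoplus_{\omega\in\Omega}M(Q_\omega)\Big)^Q,
\]
where $Q_\omega$ is the stabilizer, with componentwise restriction and the evident conjugation. Restriction gives a map $M\to M'$. Sending $(x_\omega)$ to $\sum_{\omega\in Q\backslash\Omega}\Ind_{Q_\omega}^Q(x_\omega)$ gives a map $M'\to M$. Both commute with conjugation and restriction, the second by Mackey's formula. Their composite on $M(Q)$ is the action of the $Q$-set $\Omega$. The Burnside ring of $Q$ over $\Z_{(2)}$ is local and $|\Omega|$ is odd, so this action is invertible. Thus $C^*(M)$ is a direct summand of $C^*(M')$, naturally in $M$.

Write $\bar Q=Q\cap P$. Taking the component at $\omega=P$ identifies $C^n(M')$ with the $P$-equivariant functions on chains that have values in $M(\bar Q_0)$ and vanish on chains with a repeated term. For such a function $c$, with $n\geq1$, put
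\begin{multline*}
(hc)(Q_0,\dots,Q_{n-1})=\sum_{i=0}^{n-1}(-1)^ic(\bar Q_0,\dots,\bar Q_i,Q_i,\dots,Q_{n-1})\\
+(-1)^nc(\bar Q_0,\dots,\bar Q_{n-1},P).
\end{multline*}
This is the prism homotopy for $\bar Q\leq Q$ plus the cone homotopy with vertex $P$, so $\partial h+h\partial$ is the identity in positive degrees. A $0$-cocycle satisfies $c(Q)=c(\bar Q)=\Res^P_{\bar Q}c(P)$, and $c(P)$ can be any element of $M(P)$. Hence $\lim M$ is a natural direct summand of $M(P)$, which is exact in $M$.
\end{proof}

\subsection{Separating the Elements of Odd Order}

Let $m$ be the odd part of $|G|$ and let $\cA=\OO[\zeta_m]$. This ring is flat over $\Z$, and $\cA/2\cA$ is a field. If $X$ is a group of virtual characters, we identify $\cA\otimes_\Z X$ with the $\cA$-span $\cA X$ in the space of class functions.

Let $s\in G$ have odd order and set $L_s=F(\zeta_{|s|})$. The group $N_s$ acts on $L_s$ by $F$-automorphisms, with kernel $C_G(s)$, by the rule
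\begin{equation}\label{eqn:action}
g(\lambda(t))=\lambda(gtg^{-1})\qquad(\lambda\in\Irr(\gp{s}),\ t\in\gp{s}).
\end{equation}
For a $2$-subgroup $Q\leq N_s$ put $R_s(Q)=R(L_s,Q)$ and $I_s(Q)=I(L_s,Q)$. Restriction, induction and conjugation of semilinear modules make $R_s$ a Mackey functor, with subfunctor $I_s$. An element of $\lim\cA R_s$ is the same as an $N_s$-invariant function on the $2$-elements of $C_G(s)$ whose restriction to each $C_Q(s)$ lies in $\cA R_s(Q)$.

For a class function $f$ on $G$ and a $2$-element $u\in C_G(s)$, set $f_s(u)=f(su)$. Choose a set $S$ of elements of odd order such that the sets $[s]$, $s\in S$, represent the $G$-conjugacy classes of all such sets. The first isomorphism below is modelled on Oliver's decomposition in \cite[Chapter 11]{Oliver}.

\begin{proposition}\label{prop:sections}
The map $f\mapsto(f_s)_{s\in S}$ gives isomorphisms
\[
\cA R_F(G)\cong\bigoplus_{s\in S}\lim\cA R_s\qquad\text{and}\qquad\cA\im(\kappa_G)\cong\bigoplus_{s\in S}\lim\cA I_s.
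\]
\end{proposition}

\begin{proof}
Let $U$ be an $FG$-module and let $Q\leq N_s$ be a $2$-subgroup. Let $Q$ act diagonally on $L_s\otimes_FU$. By (\ref{eqn:action}), each eigenspace $U^\lambda$ of $\gp{s}$ is an $L_s\rtimes Q$-submodule. For $u\in C_Q(s)$ we have $\chi_U(su)=\sum_\lambda\lambda(s)\theta_{U^\lambda}(u)$. So the first map is well defined. Since $\chi_U(su)\in F$ and $\theta_{U^\lambda}(u)\in\Q$, applying $\Gal(L_s/F)$ shows that $\chi_U(tu)=\chi_U(su)$ for all $t\in[s]$. Thus $f_t=f_s$ for all $f\in\cA R_F(G)$ and $t\in[s]$, and the map is injective.

For surjectivity fix $s\in S$. Let $P$ be a Sylow $2$-subgroup of $N_s$ and let $H=\gp{s}P$. Given an $L_s\rtimes P$-module $V$ and $\lambda\in\Irr(\gp{s})$, let $t\in\gp{s}$ act on $V$ as the scalar $\lambda(t)$. By (\ref{eqn:action}) this gives an $FH$-module $V_\lambda$. For $t\in\gp{s}$ and $u\in P$,
\[
\chi_{V_\lambda}(tu)=\begin{cases}\Tr_{L_s/F}(\lambda(t))\,\theta_V(u)&\text{if }u\in C_P(s),\\0&\text{otherwise.}\end{cases}
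\]
In the second case, choose $x\in L_s$ with $y=u(x)-x\neq0$. Then $tu$ acts as the additive commutator of $y^{-1}tu$ and $x$, so its trace is zero.

By the orthogonality relations, $|s|^{-1}\sum_\lambda\lambda(s)^{-1}\chi_{V_\lambda}$ has value $\theta_V(u)$ at $tu$ if $t\in[s]$ and $u\in C_P(s)$, and is zero elsewhere. So for each $\varphi\in\lim\cA R_s$, the group $\cA R_F(H)$ contains the function $\widetilde\varphi$ with value $\varphi(u)$ at these elements $tu$ and value $0$ elsewhere. These elements are precisely the elements of $H$ whose odd part lies in $[s]$.

Let $f=\Ind_H^G(\widetilde\varphi)$. Then $f_{s'}=0$ for $s'\in S\smallsetminus\{s\}$. A coset $gH$ contributes to $f(su)$ only if $g\in N_s$ and $ugH=gH$, and it then contributes $\varphi(g^{-1}ug)=\varphi(u)$. Thus $f_s=\pi\varphi$, where $\pi$ is the permutation character of $N_s$ on $N_s/H$. In particular, multiplication by $\pi$ is an endomorphism of $\lim\cA R_s$. It is annihilated by the polynomial $\prod_u(X-\pi(u))$, where $u$ runs over the $2$-elements of $C_G(s)$. Each $\pi(u)$ is odd, because $|N_s:H|$ is odd. So the constant term is a unit of $\cA$, and the endomorphism is invertible. This proves the first isomorphism.

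For the second, let $f\in\cA R_F(G)$. Given any $s$ of odd order and any $2$-subgroup $P\leq C_G(s)$, write
\[
\Res^G_{\gp{s}\times P}(f)=\sum_\lambda\lambda\times f^\lambda,\qquad f^\lambda\in\cA\overline{R}_\Q(P).
\]
By Theorem \ref{thm:image} and flatness, $f\in\cA\im(\kappa_G)$ if and only if $\gp{f^\lambda,\psi}\in2\cA$ for all $s,P,\lambda$ and all symplectic $\psi$. By Lemma \ref{lem:roquette} this says that each $f^\lambda$ lies in $\cA R_\Q(P)$. On $P$ we have
\[
f_t=\sum_\lambda\lambda(t)f^\lambda\qquad\text{and}\qquad f^\lambda=|s|^{-1}\sum_{t\in\gp{s}}\lambda(t)^{-1}f_t.
\]
So the condition is that $f_s|_P\in\cA R_\Q(P)$ for all $s$ and $P$, and it suffices to take $s\in S$. By Theorem \ref{thm:semilinear} and flatness, $\cA I_s(Q)=\cA R_s(Q)\cap\cA R_\Q(C_Q(s))$. The condition therefore says that $f_s\in\lim\cA I_s$ for all $s\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
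Put $D_s=R_s/I_s$. Proposition \ref{prop:sections} and the exactness in Lemma \ref{lem:acyclic} give
\[
\cA\otimes D(G)\cong\bigoplus_{s\in S}\lim(\cA\otimes D_s).
\]
By Lemma \ref{lem:roquette} and Theorem \ref{thm:semilinear}, $D_s(Q)$ is an $\F_2$-space with a basis formed by the simple $L_s\rtimes Q$-modules $V$ with $\theta_V\notin R_\Q(C_Q(s))$. The acyclicity in Lemma \ref{lem:acyclic} now yields
\[
\dim_{\F_2}D(G)=\sum_{n\geq0}(-1)^n\sum_{s\in S}\dim_{\cA/2\cA}C^n(\cA\otimes D_s).
\]
Conjugation permutes the bases. So $\dim C^n(\cA\otimes D_s)$ is the number of $N_s$-orbits of pairs consisting of a chain $Q_0<\dots<Q_n$ and a basis element $V$ of $D_s(Q_0)$.

By Lemma \ref{lem:simples}, simple modules $V$ correspond to $Q_0$-orbits of Galois classes $[\psi]$. If $\lambda$ is faithful then $V_\lambda$, defined as above, is a simple $F[\gp{s}Q_0]$-module. Hence the multiplicity of $\psi$ in $\theta_V$ is $m_F(\chi_{\lambda,\psi})$, a power of $2$. So $V$ is a basis element exactly when $\psi$ satisfies conditions (ii) and (iii) of the introduction. As $Q_0$ fixes the chain, replacing $V$ by $[\psi]$ does not change the number of orbits. The inner sum is therefore $c_n(G)$.
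\end{proof}

\begin{example}
Let $k$ be algebraically closed. In $\mathrm{SL}_2(3)$ and $\mathrm{GL}_2(3)$, every triple has $s=1$ and $Q_0=Q_8$. For $\mathrm{SL}_2(3)$ we have $c_0=1$ and no longer chains, so the cokernel has order $2$. For $\mathrm{GL}_2(3)$ the chains $Q_8<SD_{16}$ form one orbit. Thus $c_0=c_1=1$, and the cokernel is zero although the group contains $Q_8$. If instead $\OO=\Z_2$, both cokernels are zero, because the faithful irreducible character of $Q_8$ has Schur index $2$ over $\Q_2$.
\end{example}

\section{Finite Permutation Resolutions}\label{sec:resolutions}

Let $\oo$ be a Dedekind domain with fraction field $E$ of characteristic $0$. For a maximal ideal $\pp$, a subscript $\pp$ denotes completion. As in \cite{BG}, a direct summand of a permutation module is called a $\natural$-\textit{permutation module}.

Let $\mathcal{Q}$ be the full subcategory of the bounded derived category of $\oo G$-modules defined as follows. A complex belongs to $\mathcal{Q}$ if, for every $r\geq0$, it receives a quasi-isomorphism from a bounded complex of $\natural$-permutation modules that are projective in homological degrees at most $r$. We use three published results.
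\begin{itemize}
\item[(1)] The subcategory $\mathcal{Q}$ is triangulated, and every module in it has a finite $\natural$-permutation resolution. Since $\oo$ is regular, $\mathcal{Q}$ is dense: every object is a summand of an object of $\mathcal{Q}$ \cite[Section 2, Theorems 1.4 and 4.3]{BG}.
\item[(2)] Over a field, every module for $G$ has a finite $\natural$-permutation resolution. This is \cite[Theorem 1.1]{BG} in positive characteristic and Maschke's theorem otherwise.
\item[(3)] An object of an essentially small triangulated category lies in a given dense triangulated subcategory if and only if its class in $K_0$ comes from that subcategory \cite[Theorem 2.1]{Thomason}.
\end{itemize}

\begin{lemma}\label{lem:local}
An $\oo G$-lattice $X$ is a $\natural$-permutation module if every $X_\pp$ is one.
\end{lemma}

\begin{proof}
Every map from a permutation module to $X$ factors through the natural map $\epsilon:\bigoplus_{H\leq G}\oo[G/H]\otimes_\oo X^H\to X$. The source of $\epsilon$ is a $\natural$-permutation module, since each $X^H$ is projective over $\oo$. So $X$ is a $\natural$-permutation module if and only if $\Hom_{\oo G}(X,\epsilon)$ is surjective. The formation of this map commutes with completion.
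\end{proof}

\begin{theorem}\label{thm:dedekind}
Let $M$ be an $\oo G$-module and let $\chi$ be the character of $E\otimes M$. The following are equivalent.
\begin{itemize}
\item[(a)] $M$ has a finite resolution by $\natural$-permutation modules.
\item[(b)] $\chi$ is the difference of the characters of two $\natural$-permutation modules.
\item[(c)] For each maximal ideal $\pp$ containing $|G|$, the character $\chi$ lies in $\im(\kappa_G)$ for $\OO=\oo_\pp$.
\end{itemize}
Suppose that no prime divisor of $|G|$ lies in the square of a maximal ideal of $\oo$. Then these statements hold if and only if $2$ is a unit of $\oo$ or $\chi$ satisfies the parity condition.
\end{theorem}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c).

Assume (c). For each of the finitely many $\pp$ containing $|G|$, adding a complement shows that $\chi$ plus some permutation character is the character of a trivial source $\oo_\pp G$-module. Taking the sum of these permutation characters, we find one $G$-set $\Omega$ that works for all such $\pp$. Set $U=(E\otimes M)\oplus E[\Omega]$. For each such $\pp$, the completion $U_\pp$ contains a full trivial source lattice. There is a full $\oo G$-lattice $X$ in $U$ with these completions, since the completions of a lattice may be changed freely at finitely many primes \cite[Theorem 5.3]{Reiner}. At the other primes $X_\pp$ is projective. By Lemma \ref{lem:local}, $X$ is a $\natural$-permutation module, which proves (b).

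To show that (b) implies (a), let $G_0(\oo G)$ be the Grothendieck group of all $\oo G$-modules. Let $J$ be the subgroup generated by the $\natural$-permutation modules. We claim that $J$ contains the kernel of $G_0(\oo G)\to R_E(G)$. By the localization sequence and (2), this kernel is generated by the classes of direct summands $\bar Y$ of modules $(\oo/\pp)[\Omega]$. Endomorphisms of $(\oo/\pp)[\Omega]$ lift to $\oo_\pp[\Omega]$, and hence so do idempotents. Thus $\oo_\pp[\Omega]=Y\oplus Y'$ with $Y/\pp Y=\bar Y$. Let $X$ be the kernel of the resulting surjection $\oo[\Omega]\to\bar Y$. Then $X_\pp=\pp Y\oplus Y'\cong\oo_\pp[\Omega]$, and the other completions of $X$ are those of $\oo[\Omega]$. By Lemma \ref{lem:local}, $[\bar Y]=[\oo[\Omega]]-[X]\in J$. This proves the claim, so (b) gives $[M]\in J$.

By (1) and (3), it remains to check that every $\natural$-permutation module $X$ lies in $\mathcal{Q}$. We use a standard construction with representation spheres. Give the unit sphere of $(\C G)^r$, of dimension $d$, a finite $G$-CW structure. The group $G$ preserves the orientation, so the cellular cochains form an exact sequence of permutation modules
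\[
0\to\Z\to C^0\to\dots\to C^d\to\Z\to0.
\]
The fixed set of a nontrivial element has codimension at least $2r$, so $C^{d-i}$ is free for $i<2r$. Tensoring with $X$ over $\Z$ gives a finite $\natural$-permutation resolution of $X$ that is projective in degrees less than $2r$. As $r$ is arbitrary, $X\in\mathcal{Q}$, and (a) follows.

The last assertion is Theorem \ref{thm:image}, applied with $F=E_\pp$.
\end{proof}

Theorem \ref{thm:resolutions} is the case $\oo=\Z$ or $\Z_p$. The parity condition cannot be dropped from it: over $\Z$ or $\Z_2$, no full lattice in the representation of Example \ref{ex:48} has a finite $\natural$-permutation resolution.

\end{document}
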